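\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}
\def\DM{\mathrm{DM}}\def\CH{\mathrm{CH}}\def\NS{\mathrm{NS}}\def\GL{\mathrm{GL}}
\def\bCH{\mathbf{CH}}\def\cPic{\mathcal{P}ic}
\def\AA{\mathbb A}\def\CC{\mathbb C}\def\GG{\mathbb G}\def\PP{\mathbb P}
\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
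\def\cC{\mathcal C}\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cK{\mathcal K}
\def\cO{\mathcal O}\def\cS{\mathcal S}\def\cV{\mathcal V}

\title[Motives of stacks of sheaves in any dimension]{Voevodsky motives of stacks of coherent sheaves on a smooth projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the rational Voevodsky motives of the stacks of coherent sheaves of positive rank, and of sheaves of dimension at most one, on a smooth projective variety of any dimension. No rational point is required. For curves and surfaces, we also describe the integral motive in positive rank and show that it is pure. Purity can fail in every dimension at least four.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective geometrically connected variety of dimension $m\geq 1$ over a field $k$, and let $\Coh$ be the moduli stack of coherent sheaves on $X$. When $X$ is a curve, the rational cohomology of $\Coh$ was determined by Laumon \cite{Laumon} for torsion sheaves and by Heinloth \cite{Heinloth} in positive rank, following the work of Atiyah and Bott \cite{AB} on vector bundles. Hoskins and Pepin Lehalleur \cite[Theorem 1.1]{HPL} lifted these results to Voevodsky's category $\DM(k,\QQ)$ for curves with a rational point. Their argument uses the smoothness of $\Coh$ and their formula for the stack of vector bundles \cite{HPLbun}. Neither is available for $m\geq 2$. The closest results we know of in that case concern compactly supported invariants of stacks of zero-dimensional sheaves \cite{KV,FR} and the Betti homology of the larger stack of perfect complexes \cite{Blanc,Gross}.

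In this paper, we extend the formulae of \cite{HPL} for stacks of coherent sheaves to all $X$. Put $\QQ\{i\}=\QQ(i)[2i]$ and $Z(X,\QQ\{i\})=\bigoplus_{j\geq0}M(\Sym^jX)\{ij\}$. Let $\bCH^i(X)$ be the effective cover of $M(X)^\vee\{i\}$, as in \cite{HK}. This is the effective motive with
\[\Hom(M(S)[n],\bCH^i(X))=\CH^i(X\times S,n)_\QQ\]
for smooth $S$. It maps to the Galois module $\NS^i(X)$ of rational codimension $i$ cycles on $X_{\bar k}$ modulo algebraic equivalence, viewed as a direct sum of Artin motives (compare \cite{ABV}). We set
\[J^i(X):=\mathrm{fibre}\big(\bCH^i(X)\to\NS^i(X)\big).\]
For example, $J^m(X)$ is the reduced motive $\overline M(X)$, with $M(X)\simeq\QQ\oplus\overline M(X)$. We fix a very ample line bundle $\cO(1)$. We write $\Coh_P$ for the stack of sheaves with Hilbert polynomial $P(t)$, and $\Chow_e(X)$ for the Chow variety of effective $1$-cycles of degree $e$.

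\begin{thm}\label{main}
The following isomorphisms hold in $\DM(k,\QQ)$.
\begin{enumerate}
\item (Theorem \ref{thm dim0}) For sheaves of finite length $d$,
\[M(\Coh_d)\simeq\Sym^d(M(X\times B\GG_m)).\]
\item (Theorem \ref{thm dim1}) For one-dimensional sheaves of degree $e>0$ and Euler characteristic $\chi$,
\[M(\Coh_{et+\chi})\simeq M(\Chow_e(X))\otimes\Sym(\overline M(X))\otimes\bigotimes_{i=1}^\infty Z(X,\QQ\{i\}).\]
\item (Theorem \ref{thm rank}) For every geometrically connected component $\Coh_\alpha$ of positive rank,
\[M(\Coh_\alpha)\simeq M(\Pic^0_X)\otimes M(B\GG_m)\otimes\bigotimes_{i=2}^m\Sym(J^i(X))\otimes\bigotimes_{i=1}^\infty Z(X,\QQ\{i\}).\]
\end{enumerate}
\end{thm}

Here $\Sym=\bigoplus_{j\geq 0}\Sym^j$, and infinite tensor products are formed along the unit maps. Every connected component is geometrically connected over its field of constants, so (3) accounts for all sheaves of positive rank. For curves, we recover parts (1) and (3) of \cite[Theorem 1.1]{HPL} without the rational point and without using the stack of vector bundles. For surfaces, the theorem covers the whole of $\Coh$, and (3) reads
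\[M(\Coh_\alpha)\simeq M(\Pic^0_X)\otimes M(B\GG_m)\otimes\Sym(\overline M(X))\otimes\bigotimes_{i=1}^\infty Z(X,\QQ\{i\}).\]

Our second result concerns integral coefficients and purity. As in \cite[Definition 4.1]{HPL}, a motive is \emph{pure} if it is a direct summand of a direct sum of motives of smooth projective varieties. Let $p$ be the exponential characteristic of $k$, let $\cPic$ be the Picard stack of $X$, and let $X^{[n]}$ be the Hilbert scheme of $n$ points.

\begin{thm}\label{main integral}
Let $\Lambda=\ZZ[1/p]$ and $r>0$.
\begin{enumerate}
\item (Theorem \ref{thm curves}) If $X$ is a curve, the stack of sheaves of rank $r$ and degree $d$ has the following pure motive in $\DM(k,\Lambda)$:
\[M(\Coh_{r,d})\simeq M(\cPic^d)\otimes\bigotimes_{i=1}^\infty Z(X,\Lambda\{i\}).\]
\item (Theorem \ref{thm surfaces}) If $X$ is a surface, the stack of sheaves of rank $r$ with Galois invariant N\'eron--Severi class $\lambda$ and $\deg c_2=c$ has the following pure motive in $\DM(k,\Lambda)$:
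\[M(\Coh_{r,\lambda,c})\simeq M(\cPic^\lambda)\otimes\colim_jM(X^{[n_j]}),\]
for a suitable sequence $n_1<n_2<\cdots$ and split injective transition maps.
\item (Theorem \ref{thm impure}) Let $C$ be a very general complex curve of genus $4$ and $X=C^m$ with $m\geq4$. Then no component of $\Coh$ of positive rank has a pure motive, even in $\DM(\CC,\QQ)$.
\end{enumerate}
\end{thm}

We do not decide purity for threefolds, and we do not treat torsion sheaves whose support has dimension at least two.

There are two main ingredients. The first is that the motive of a connected commutative group, in a very general sense, is a symmetric algebra (Theorem \ref{thm exp}). This is known for algebraic groups \cite{AEH} and for motivic Eilenberg--MacLane spaces \cite{VoeEM}. It replaces the Milnor--Moore theorem used in \cite{Gross}, and we deduce it from a version of the nilpotence theorem of Voevodsky and Voisin \cite{VoeNil,Voisin}. The second is that the space of generically non-zero meromorphic sections of a sheaf is contractible, an idea which for bundles on curves goes back to \cite{BGL} (see also \cite{Gaitsgory}). It expresses stacks of sheaves as telescopes of stacks of smaller sheaves (Proposition \ref{prop telescope}). In positive rank, this lets us pass to algebraic K-theory, by methods close to those of \cite{HJNTY}.

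\subsection*{Conventions and set-up}

\subsubsection*{Stacks}
We replace $k$ by its perfect closure, which does not change our categories of motives \cite[Proposition 8.1]{CDint}. Test schemes are separated and of finite type over $k$. A \emph{prestack} is a presheaf of spaces on such schemes. We put $\Sing\cF(S)=|\cF(S\times\Delta^\bullet)|$, where $\Delta^n$ is the algebraic $n$-simplex. A map of prestacks is an \emph{$\AA^1$-equivalence} if it induces an equivalence on $\Sing(-)(S)$ for all affine $S$.

\subsubsection*{Components}
For a prestack $\cF$, we view the Galois set $\Pi(\cF)=\colim_{S\to\cF}\pi_0(S_{\bar k})$ as an \'etale $k$-scheme. Then $\cF\to\Pi(\cF)$ is the universal map to an \'etale $k$-scheme. The functor $\Pi$ preserves finite products and inverts $\AA^1$-equivalences. We call $\cF$ \emph{geometrically connected} if $\Pi(\cF)$ is a point. The fibre $\cF_\alpha$ over a Galois invariant $\alpha\in\Pi(\cF)$ is geometrically connected.

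\subsubsection*{Motives}
We regard $\DM$ as a stable $\infty$-category. Coefficients are rational except in \S\ref{sec integral}. For $\pi:S\to\Spec k$, the motive $M(S)=\pi_!\pi^!\mathbf 1$ is compact, dualisable and effective, and $M$ is symmetric monoidal \cite[\S 8]{CDint}. We extend $M$ to prestacks by colimits. It then inverts $\AA^1$-equivalences. By \'etale descent, the rational motive of an algebraic stack agrees with that of \cite{HPL}.

\section{Commutative groups and motives}

By a \emph{group} we mean a presheaf $E$ of connective spectra. We also write $E$ for the underlying prestack $\Omega^\infty E$, so that $M(E)$ is a commutative algebra. The neutral component of $E$ is denoted $E^\circ$.

\subsection{The linear part of a group}

Let $M_1$ be the colimit preserving functor from presheaves of spectra to $\DM(k,\QQ)$ with $M_1(\Sigma^\infty_+\cF)=M(\cF)$. It is symmetric monoidal. Its right adjoint sends $N$ to the presheaf $\underline N$ of mapping spectra from $M(S)$ to $N$.

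\begin{lemma}\label{lemma linear}\
\begin{enumerate}
\item The functor $M_1$ inverts maps which are rational equivalences \'etale locally on smooth schemes. It factors through restriction to smooth schemes.
\item The counit $M_1(\underline N)\to N$ is the effective cover of $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $\underline N$ is rational and satisfies descent for h-hypercovers \cite[Theorem 14.3.4]{CD}. So $M_1$ kills every presheaf whose rational homotopy groups vanish h-locally. Every scheme has an h-cover by smooth schemes \cite{dJ}, which gives the first claim of (1). For the second, apply the first to the map to a presheaf from the left Kan extension of its restriction to smooth schemes.

For (2), the presheaf $\underline N$ depends only on the effective cover of $N$, and both functors preserve colimits. So we may take $N=M(Y)$ with $Y$ smooth. By the triangle identity, it suffices to show that $M_1$ inverts the unit, which factors as
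\[\Sigma^\infty_+Y\to\QQ_{\mathrm{tr}}(Y)\to\Sing\QQ_{\mathrm{tr}}(Y)\to\underline{M(Y)}.\]
The first map is h-locally a rational equivalence \cite[Theorem 4.2.12]{SV}. The second is inverted by homotopy invariance. The third is an equivalence Zariski locally on smooth schemes, by Voevodsky's description of effective motives \cite{MVW} and his cancellation theorem \cite{VoeCan}.
\end{proof}

If $V$ is a discrete rational Galois module, viewed as a motive, then $\tau_{\geq0}\underline V$ is the \'etale sheaf $V$. Hence $\Hom(M_1(E),V)=\Hom(\Pi(E),V)$ for every group $E$. Moreover, $E\to\Pi(E)$ is \'etale locally surjective. Lemma \ref{lemma linear} therefore gives a distinguished triangle
\begin{equation}\label{eq triangle}
M_1(E^\circ)\to M_1(E)\to\Pi(E)_\QQ\stackrel{+1}{\to},
\end{equation}
whose second arrow is the universal map to such a module $V$. In particular, the triangle depends only on $M_1(E)$.

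\subsection{The exponential}

\begin{lemma}\label{lemma nil}
Let $A$ be a commutative algebra in $\DM(k,\QQ)$, let $\cF$ be geometrically connected, and let $a:\cF\to\Omega^\infty\underline A$ be a map. If the value of $a$ at one $\bar k$-point is nilpotent, then $a(y)\in\pi_0\underline A(S)$ is nilpotent for all $S$ and all $y\in\cF(S)$.
\end{lemma}
\begin{proof}
Let $C$ be a smooth connected affine curve over an algebraically closed field. Its reduced motive is an extension of the weight one part of the motive of its compactification by copies of $\QQ(1)[1]$. Each of these is killed by a symmetric power \cite{Kimura}, so $\Sym^n\overline M(C)=0$ for $n\gg0$. Given $b:M(C)\to A$ and a closed point $c$, the element $(b-b(c))^n$ factors through $\Sym^n\overline M(C)$. Thus any two values of $b$ at closed points differ by a nilpotent.

Any two closed points of a connected scheme over an algebraically closed field are joined by a chain of such curves. Also, extension of the base field is injective on $\Hom(\QQ,A)$, by continuity, specialisation and transfers. Hence the value of $a$ at every geometric point of $\cF$ is nilpotent.

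Now view $a(y)$ as a morphism $\QQ_S\to A_S$ in $\DM(S,\QQ)$. The telescope $A_S[a(y)^{-1}]$ vanishes at all points of $S$, so it is zero \cite[Proposition 3.24]{Ayoub}. As $\QQ_S$ is compact, $a(y)$ is nilpotent.
\end{proof}

\begin{thm}\label{thm exp}
For geometrically connected groups $E$, there is a natural isomorphism of commutative algebras $M(E)\simeq\Sym(M_1(E))$.
\end{thm}
\begin{proof}
Let $A$ be a commutative algebra in $\DM(k,\QQ)$, and write $\mathrm{gl}_1$ for the spectrum of units. By adjunction,
\[\Map_{\mathrm{CAlg}}(M(E),A)\simeq\Map(E,\mathrm{gl}_1\underline A),\qquad
\Map_{\mathrm{CAlg}}(\Sym M_1(E),A)\simeq\Map(E,\tau_{\geq0}\underline A).\]
For a connective $E_\infty$-algebra $R$ over $\QQ$, let $\widehat\GG_m(R)\subset\mathrm{gl}_1R$ and $\widehat\GG_a(R)\subset R$ be the unions of the unipotent and of the nilpotent components. A homomorphism from $E$ sends the origin to $1$ in the first case and to $0$ in the second. By Lemma \ref{lemma nil}, it factors through $\widehat\GG_m(\tau_{\geq0}\underline A)$, respectively $\widehat\GG_a(\tau_{\geq0}\underline A)$.

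Since $\QQ[t]$ is the free $E_\infty$-algebra on one generator, $\widehat\GG_m$ and $\widehat\GG_a$ are the colimits over $n$ of the functors corepresented by $\QQ[t]/(t-1)^n$ and $\QQ[t]/t^n$. Mapping spaces between finite products of these functors are therefore discrete. So the usual isomorphism of formal groups $\exp:\widehat\GG_a\to\widehat\GG_m$ is an equivalence of functors to connective spectra. The two algebras thus corepresent the same functor, naturally in $E$.
\end{proof}

The next corollary is what removes the need for rational points.

\begin{cor}\label{cor components}
Let $E$ be a group and let $\alpha\in\Pi(E)$ be Galois invariant.
\begin{enumerate}
\item If $\phi:E\to E'$ is a homomorphism and $M_1(\phi)$ is an isomorphism, then so is the induced map $M(E_\alpha)\to M(E'_{\phi(\alpha)})$.
\item We have $M(E_\alpha)\simeq\Sym(M_1(E^\circ))$.
\end{enumerate}
\end{cor}
\begin{proof}
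For $\alpha=0$, part (1) follows from \eqref{eq triangle} and Theorem \ref{thm exp}. In general, choose a point of $E_\alpha$ over a finite extension $L$. After taking the product with $\Spec L$, translation by this point reduces us to $\alpha=0$. This suffices, as $\QQ$ is a summand of $M(\Spec L)$.

For (2), apply (1) to the connective cover $E'$ of the \'etale hypersheafification of $E\otimes\QQ$. We have $\pi_0E'(k)=(\pi_0E(\bar k)\otimes\QQ)^{\mathrm{Gal}}$. Averaging a lift of $\alpha$ gives a $k$-point of $E'_{\phi(\alpha)}$, so this component is isomorphic to $E'^\circ$. Now use Theorem \ref{thm exp}.
\end{proof}

\subsection{Cycles and K-theory}

Put $G^i=\tau_{\geq0}\underline{\bCH^i(X)}$. Negative higher Chow groups vanish, so the truncation has no effect on smooth schemes, and $M_1(G^i)=\bCH^i(X)$ by Lemma \ref{lemma linear}. Since points of connected schemes are joined by chains of smooth curves, $\Pi(G^i)=\NS^i(X)$. The triangle \eqref{eq triangle} for $G^i$ is the one which defines $J^i(X)$. We have $J^0(X)=0$, and Poincar\'e duality gives
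\begin{equation}\label{eq high}
\bCH^m(X)=M(X),\qquad J^{m+i}(X)=\bCH^{m+i}(X)=M(X)\{i\}\quad(i\geq1).
\end{equation}

As $\ZZ(1)=\GG_m[-1]$, the group $\cPic$ agrees rationally with $G^1$ on smooth schemes. The projection to the Picard scheme and the norm at a closed point of $X$ define a homomorphism $\cPic\to\Pic_X\times B\GG_m$, which is \'etale locally a rational equivalence. By Corollary \ref{cor components},
\begin{equation}\label{eq pic}
\Sym(J^1(X))\simeq M(\Pic^0_X)\otimes M(B\GG_m).
\end{equation}

Finally, let $K_X(S)$ be the connective K-theory of perfect complexes on $X\times S$. On smooth schemes, the Chern character is a rational equivalence $K_X\to\bigoplus_{i\geq0}G^i$ \cite[\S14.2]{CD}. So is $\rho=\mathrm{ch}(-)\cdot\mathrm{td}_X$. By Lemma \ref{lemma linear} and \eqref{eq triangle}, $\rho$ induces isomorphisms
\begin{equation}\label{eq K}
M_1(K_X)\simeq\bigoplus_{i\geq0}\bCH^i(X),\qquad M_1(K_X^\circ)\simeq\bigoplus_{i\geq1}J^i(X).
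\end{equation}
By adjunction, $\rho$ extends to a homomorphism defined on all schemes.

\section{Contractible spaces of sections}

Given an extension $0\to F'\to F\to F''\to0$ of flat families of sheaves, its pullback along multiplication by $\lambda\in\AA^1$ on $F''$ is a natural $\AA^1$-homotopy to the split extension. We call this \emph{scaling}. Our other source of $\AA^1$-equivalences is a standard convexity argument.

\begin{lemma}\label{lemma convex}
Let $\cG\to\cF$ be a map of prestacks. Suppose that for every affine $S$ and $x\in\cF(S)$, the fibre $\cG_x$ is a subpresheaf of a presheaf of $\cO$-modules on $S$-schemes. Suppose also that for any finite, possibly empty, collection of $s_j\in\cG_x(S\times\Delta^{n_j})$ there is $\sigma\in\cG_x(S)$ with
\[\lambda\sigma+(1-\lambda)s_j\in\cG_x(S\times\Delta^{n_j}\times\AA^1)\quad\text{for all }j.\]
Then every base change of $\cG\to\cF$ is an $\AA^1$-equivalence.
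\end{lemma}
\begin{proof}
The simplicial set $\cG_x(S\times\Delta^\bullet)$ is non-empty, and the displayed homotopy contracts any finite subcomplex in it. So it is contractible. The same holds over every affine $S$-scheme, so $\cG_x\to S$ is an $\AA^1$-equivalence. We conclude by universality of colimits.
\end{proof}

Let $\cV_n=\bigoplus_{j=0}^n\cO(-j)^{\oplus n}$. The projections $\cV_{n+1}\to\cV_n$ induce closed immersions of Quot schemes.

\begin{lemma}\label{lemma quot}
Every base change of $\colim_n\Quot(\cV_n)\to\Coh$ is an $\AA^1$-equivalence.
\end{lemma}
\begin{proof}
A family over an affine scheme is a quotient of some $\cV_n$. Given finitely many surjections $s_j$, choose a surjection $\sigma$ which only involves summands on which all the $s_j$ vanish. Then Lemma \ref{lemma convex} applies.
\end{proof}

Now fix a geometrically integral closed subvariety $W\subset X$ of positive dimension, and a section $h$ of $\cO(1)$ which is non-zero on $W$. Put $D=W\cap\{h=0\}$ and $U=W\setminus D$, and choose a non-constant $f\in\cO(U)$. For a coherent sheaf $F$ on $X\times T$, let
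\[\Gamma_W(F)=\colim_n\Hom(\cO_{W\times T}(-n),F),\]
with transition maps given by $h$. This is the $\cO(U\times T)$-module of sections of $F$ over $\{h\neq0\}$ which are killed by the ideal of $W$. For $s\in\Gamma_W(F)$ and a geometric point $t$ of $T$, let $s(t)$ be the germ of $s$ in $F_t$ at the generic point of $W_t$. A map $\cO_{W\times T}(-n)\to F$ is injective on the fibre over $t$ exactly when its germ there is non-zero.

\begin{lemma}\label{lemma independent}
Let $s,\sigma\in\Gamma_W(F)$. For $n\gg0$, there is no geometric point $t$ of $T$ and no scalar $c$ such that $s(t)=cf^n\sigma(t)\neq0$.
\end{lemma}
\begin{proof}
By Noetherian induction, we may take $T$ integral and affine, and we may shrink it. Consider $(s,\sigma):\cO_{U\times T}^{\oplus2}\to F|_{h\neq0}$. If it is injective, then by generic flatness of the cokernel we may assume that it is injective on all fibres, and we are done.

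Otherwise $as=b\sigma$ for some non-zero pair $(a,b)$ in $V\otimes\cO(T)$, where $V\subset\cO(U)$ is finite dimensional. After shrinking $T$, we have $(a_t,b_t)\neq0$ for all $t$. A discrete valuation of $k(W)/k$ which is non-zero on $f$ takes finitely many values on $V\setminus\{0\}$. So $V\cap f^nV=0$ for $n\gg0$, and this persists after extending $k$. A relation $s(t)=cf^n\sigma(t)\neq0$ would give $b_t=cf^na_t$ with $c\neq0$. Then $a_t=b_t=0$, a contradiction.
\end{proof}

For an effective cycle $z$ of dimension $\dim W$, possibly zero, let $\cC_z\subset\Coh$ be the prestack of families whose geometric fibres have dimension at most $\dim W$ and have cycle $z$ in that dimension. If $W=X$, then $\cC_{rX}$ is the stack $\Coh^r$ of sheaves of rank $r$.

\begin{prop}\label{prop telescope}
The maps $-\oplus\cO_W(-n)$, for $n\geq0$, assemble into a map
\[\colim\Big(\Sing\cC_z\xrightarrow{\oplus\cO_D}\Sing\cC_z\xrightarrow{\oplus\cO_D(-1)}\Sing\cC_z\to\cdots\Big)\to\Sing\cC_{z+W}\]
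which induces an isomorphism of rational motives. If $W=X$, it is an equivalence on affine schemes.
\end{prop}
\begin{proof}
Let $\cG_n$ be the prestack of pairs consisting of $F\in\cC_{z+W}$ and a fibrewise injective map $\cO_W(-n)\to F$. The cokernel is flat and defines a map $\cG_n\to\cC_z$. By scaling, this is an $\AA^1$-homotopy equivalence with inverse $Q\mapsto Q\oplus\cO_W(-n)$. Under these equivalences, the map $\cG_n\to\cG_{n+1}$ given by $h$ becomes $Q\mapsto Q\oplus\cO_D(-n)$. So the telescope is $\Sing\cG$, where $\cG=\colim_n\cG_n$.

Let $\cC'\subset\cC_{z+W}$ consist of the families which lift to $\cG$. The fibre of $\cG$ over $F\in\cC'(S)$ is formed by the elements of $\Gamma_W$ all of whose germs are non-zero. Let $\sigma$ be such an element over $S$. Given finitely many $s_j$, the element $f^n\sigma$ satisfies the condition of Lemma \ref{lemma convex} for $n\gg0$, by Lemma \ref{lemma independent}. Hence $\cG\to\cC'$ is an $\AA^1$-equivalence.

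Suppose that $S$ is affine and that $F$ is a family of $\cO_W$-modules of positive rank. Choose generators $s_1,\dots,s_l$ of $F$ on $U\times S$. By repeated use of Lemma \ref{lemma independent}, some $s_1+f^{n_2}s_2+\dots+f^{n_l}s_l$ has all its germs non-zero. If $W=X$, this shows that $\cC'=\cC_{z+W}$ on affine schemes.

For general $W$, by h-descent it suffices to show that every $F\in\cC_{z+W}(S)$ lies in $\cC'$ h-locally. We may take $S$ integral, with generic point $\eta$. The subsheaf of $F_\eta$ killed by the ideal of $W$ has support $W_\eta$, since a non-zero module of finite length has a non-zero socle. By properness of the Quot scheme, after a proper birational modification of $S$ it extends to $F'\subset F$ with $F/F'$ flat. Then $F'$ is flat, hence is killed by the ideal of $W$. Its fibres have positive rank on $W$ and inject into those of $F$. We apply the previous paragraph to $F'$ on an affine cover.
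\end{proof}

\section{The stacks of torsion sheaves}

We compute these motives fibre by fibre over the space of supports. Call a prestack over a scheme $B$ \emph{admissible} if it receives a map, all of whose base changes are $\AA^1$-equivalences, from a colimit of $B$-schemes each of which is proper or of the form $B\times S$. The geometric fibres of $\cF\to B$ are the prestacks $\cF_b=\colim_{S\to\cF}S_b$. For algebraic stacks, these are the usual fibres.

\begin{lemma}\label{lemma fibres}
If a map of admissible prestacks over $B$ induces isomorphisms on the motives of all geometric fibres, then it induces an isomorphism on motives.
\end{lemma}
\begin{proof}
Write $\omega_S=\pi^!\QQ$, and put $M_B(\cF)=\colim_{S\to\cF}g_!\omega_S\in\DM(B,\QQ)$, where $g:S\to B$ is the structure map. The $!$-pushforward of $M_B(\cF)$ to $\Spec k$ is $M(\cF)$.

Let $i:B'\to B$ be a closed immersion. The natural map $M_{B'}(\cF\times_BB')\to i^!M_B(\cF)$ is an isomorphism for proper $B$-schemes by base change, and for $B\times S$ because $M(S)$ is dualisable. As $i^!$ preserves colimits, it is an isomorphism for all admissible $\cF$. If $B'$ is integral with geometric generic point $b$, then by generic smoothness $b^*M_{B'}(\cF\times_BB')\simeq M(\cF_b)\{\dim B'\}$.

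The cone $N\in\DM(B,\QQ)$ of our map therefore satisfies $b^*i^!N=0$ for all such $B'$. We claim that this forces $N=0$. By Noetherian induction, we may assume that $i^!N=0$ for all proper closed subsets. Then $N=j_*j^*N$ for every non-empty open $j:B^\circ\to B$. For $P$ compact and $\eta$ a generic point of $B$, continuity gives $\Hom(P,N)=\Hom(P_\eta,N_\eta)=0$.
\end{proof}

\begin{thm}\label{thm dim0}
The direct sum map induces an isomorphism $\Sym^d(M(X\times B\GG_m))\simeq M(\Coh_d)$.
\end{thm}
\begin{proof}
Consider the map from the homotopy orbits
\[(X\times B\GG_m)^d_{hS_d}\to\Coh_d,\qquad(x_j,L_j)_j\mapsto\bigoplus_j\cO_{x_j}\otimes L_j.\]
It lies over $\Sym^dX$ via the support map. The target is admissible by Lemma \ref{lemma quot}, and the source is admissible by the same argument for $\PP^\infty\to B\GG_m$. By Lemma \ref{lemma fibres}, it suffices to compare the fibres over $\sum d_jx_j$, where the $x_j$ are distinct geometric points. By Lemma \ref{lemma linear}, we may do so on smooth test schemes.

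The fibre of the source is $\prod_j(B\GG_m^{d_j})_{hS_{d_j}}$. After choosing formal coordinates at each $x_j$, the fibre of the target classifies vector bundles of ranks $d_j$, each with $m$ commuting nilpotent endomorphisms. Multiplying the endomorphisms by $\lambda\in\AA^1$ retracts it onto $\prod_jB\GL_{d_j}$. Finally, $\Sym^nM(B\GG_m)\to M(B\GL_n)$ is an isomorphism. Indeed, both sides are sums of Tate motives $\QQ\{i\}$, and the map identifies the Chow ring of $B\GL_n$ with the symmetric polynomials.
\end{proof}

Put $Y=X\times B\GG_m$. By the theorem, $R=\bigoplus_dM(\Coh_d)$ is the free commutative algebra on $M(Y)$. Let $G=\bigoplus_{i\geq m}G^i$, so that $\Pi(G)=\QQ$ via the degree. The components of $\rho$ of codimension at least $m$ define an additive map $\Coh\to G$. By Riemann--Roch, it sends a sheaf $F$ into $G_{\chi(F)}$.

\begin{lemma}\label{lemma localise}
For a non-zero sheaf $T$ of finite length, the localisation $R[T^{-1}]$ does not depend on $T$, and $\rho$ induces an isomorphism $R[T^{-1}]\simeq\bigoplus_{\chi\in\ZZ}M(G_\chi)$.
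\end{lemma}
\begin{proof}
Let $E$ be the group $\Sigma^\infty_+Y$. An algebra map $R\to A$ is a map $a:Y\to\Omega^\infty\underline A$, and the algebra maps $M(E)\to A$ are those $a$ which take values in units. Invertibility can be checked after a finite extension of $k$. After such an extension, scaling shows that the image of $T$ is a non-empty product of values of $a$ at rational points. By Lemma \ref{lemma nil}, every value of $a$ differs from each of these by a nilpotent. Hence $R[T^{-1}]\simeq M(E)$.

By Grothendieck--Riemann--Roch, $\rho$ sends the universal sheaf on $X\times Y$ to $\Delta_*(e^{c_1(L)})$, where $L$ is the universal line bundle on $B\GG_m$. So $M_1(E)\to M_1(G)$ is the endomorphism $\bigoplus_j1/j!$ of $\bigoplus_{j\geq0}M(X)\{j\}$. Since $\Pi(E)=\ZZ$, the result follows from Corollary \ref{cor components}(1).
\end{proof}

\begin{thm}\label{thm dim1}
For $e>0$ and $\chi\in\ZZ$, we have
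\[M(\Coh_{et+\chi})\simeq M(\Chow_e(X))\otimes\Sym(\overline M(X))\otimes\bigotimes_{i=1}^\infty Z(X,\QQ\{i\}).\]
\end{thm}
\begin{proof}
The Chow form defines a morphism from $\Coh_{et+\chi}$ to a projective space \cite{KM}, with set-theoretic image in $B=\Chow_e(X)$. Replacing the stack by the preimage of $B$ does not change its motive. We obtain a map
\[\Coh_{et+\chi}\to B\times G_\chi\]
of prestacks over $B$, which are admissible by Lemma \ref{lemma quot}. By Corollary \ref{cor components}(2) and \eqref{eq high}, the motive of the target is the one in the statement. So it suffices to compare geometric fibres, and we do this for all $\chi$ at once.

Extend scalars to the field of definition of a geometric point $z=W_1+\dots+W_l$ of $B$, where the $W_j$ are integral curves, not necessarily distinct. On reduced schemes, the fibre of the source is $\cC_z$. Apply Proposition \ref{prop telescope} to $W_1,\dots,W_l$ in turn. The corresponding divisors $D_j$ are finite and non-empty, so $\cO_{D_j}(-n)\simeq\cO_{D_j}$. Hence the $R$-linear map $R\to M(\cC_z)$ which adds $\bigoplus_j\cO_{W_j}$ identifies $M(\cC_z)$ with $R[T^{-1}]$, where $T=\bigoplus_j\cO_{D_j}$. The map $M(\cC_z)\to\bigoplus_{\chi\in\ZZ}M(G_\chi)$ is then the base change of the isomorphism of Lemma \ref{lemma localise}, followed by translation by $\rho(\bigoplus_j\cO_{W_j})$. It is therefore an isomorphism.
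\end{proof}

\section{The stack of sheaves of positive rank}

Let $K_X^r\subset K_X$ be the part of rank $r$.

\begin{prop}\label{prop K}
For $r\geq1$, the map $\Coh^r\to K^r_X$ is an $\AA^1$-equivalence.
\end{prop}
\begin{proof}
Fix a connected affine scheme $S$. Let $A=\Sing\Coh(S)=\coprod_{r\geq0}A_r$, an $E_\infty$-monoid under direct sum, graded by rank.

We first recall why its group completion is $\Sing K_X(S)$ (compare \cite{Grayson,Blanc}). As $X$ is smooth, $S$-flat coherent sheaves have finite locally free resolutions. So $K_X(S)$ is the K-theory of the exact category of such sheaves. Direct sums define a simplicial map from the bar construction of $\Coh$ to the Waldhausen construction of this category. By scaling, it is an $\AA^1$-equivalence in each degree. Applying $\Sing$, realising and taking loops gives $A^{\mathrm{gp}}\simeq\Sing K_X(S)$.

For any family $F$, the cyclic permutation of $F^{\oplus3}$ is a product of elementary matrices, so it is homotopic to the identity in $A$. Hence $A[F^{-1}]$ is the telescope of $-\oplus F$ \cite[Proposition 5.1]{BEHKSY}. Let $L$ be a finite connected complex, and let $H=\coprod_rH_r$ be the commutative monoid of free homotopy classes $[L,A]$. Since $A^{\mathrm{gp}}$ is a filtered colimit of the localisations $A[F^{-1}]$, we obtain
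\begin{equation}\label{eq localisation}
[L,A^{\mathrm{gp}}]=H[(\pi_0A)^{-1}].
\end{equation}

We claim that every $F\in\pi_0A$ acts by a bijection $H_r\to H_{r+\mathrm{rk}F}$ for all $r\geq1$. By scaling, classes in $\pi_0A$ are additive in short exact sequences. By Proposition \ref{prop telescope} with $W=X$,
\begin{equation}\label{eq tel}
H_r=\colim\Big(H_{r-1}\xrightarrow{+\cO_D}H_{r-1}\xrightarrow{+\cO_D(-1)}H_{r-1}\to\cdots\Big),
\end{equation}
with structure maps $+\cO(-n)$. Fix $j\in\ZZ$. For every large $n$, powers of homogeneous coordinates give a surjection $\bigoplus_{i=n}^{n'}\cO_D(-i)\to\cO_D(j)$ for some $n'$. So $\cO_D(j)$ is a summand in $\pi_0A$ of arbitrarily late composites of transition maps in \eqref{eq tel}. It therefore acts bijectively on $H_r$ for $r\geq1$.

Now apply \eqref{eq tel} to $r+1$. All transition maps are bijective, so $+\cO(-n):H_r\to H_{r+1}$ is bijective for $r\geq1$ and $n\geq0$. Any $F$ is a quotient of some $\cO(-n)^{\oplus l}$ with flat kernel $F'$, and then $F+F'$ acts bijectively in positive rank. Thus $F$ and $F'$ both act injectively in positive rank, and it follows that $F$ acts bijectively. This proves the claim.

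By \eqref{eq localisation}, the map $[L,A_r]\to[L,A^{\mathrm{gp}}_r]$ is a bijection. Take $L$ to be a point or a sphere. The map $A_r\to A_r^{\mathrm{gp}}$ is bijective on $\pi_0$. It is injective on homotopy groups, because a freely null-homotopic map from a sphere is null-homotopic. It is surjective on homotopy groups, because the fundamental groups of $A^{\mathrm{gp}}$ act trivially on all its homotopy groups.
\end{proof}

We can now prove the last part of Theorem \ref{main}.

\begin{thm}\label{thm rank}
For a geometrically connected component $\Coh_\alpha$ of positive rank, we have
\[M(\Coh_\alpha)\simeq M(\Pic^0_X)\otimes M(B\GG_m)\otimes\bigotimes_{i=2}^m\Sym(J^i(X))\otimes\bigotimes_{i=1}^\infty Z(X,\QQ\{i\}).\]
\end{thm}
\begin{proof}
By Proposition \ref{prop K}, the component corresponds to a Galois invariant element $\alpha\in\Pi(K_X)$, and $M(\Coh_\alpha)\simeq M((K_X)_\alpha)$. By Corollary \ref{cor components}(2) and \eqref{eq K}, this motive is $\bigotimes_{i\geq1}\Sym(J^i(X))$. The factor $i=1$ is given by \eqref{eq pic}. The factors with $i>m$ are given by \eqref{eq high}, since $\Sym(M(X)\{i\})=Z(X,\QQ\{i\})$.
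\end{proof}

\section{Integral motives for curves and surfaces}\label{sec integral}

In this section the coefficients are $\Lambda=\ZZ[1/p]$. A distinguished triangle whose outer terms are pure splits, as the proof of \cite[Lemma 4.2]{HPL} applies with these coefficients.

Let $\cS$ be the stack of sheaves of rank one with trivialised determinant, and let $\cK$ be the fibre of $\det:K^1_X\to\cPic$ over $\cO$. The tensor product gives compatible isomorphisms $\cPic\times\cS\simeq\Coh^1$ and $\cPic\times\cK\simeq K^1_X$. By Proposition \ref{prop K}, both maps
\begin{equation}\label{eq split}
\cS\to\cK,\qquad\cPic\times\cS\to\Coh^r,\quad(L,F)\mapsto(L\otimes F)\oplus\cO^{\oplus r-1}
\end{equation}
are $\AA^1$-equivalences.

\begin{lemma}\label{lemma pic}
Every component $\cPic^\lambda$ of $\cPic$ has a pure motive.
\end{lemma}
\begin{proof}
We may pass to the reduced stack. After twisting, the direct image of the universal line bundle is a vector bundle $E$ of rank $w>0$. The complement $P_n$ of the zero section in $E^{\oplus n}$ is a Severi--Brauer scheme over the reduced Picard scheme, so it is smooth and projective. As in Lemma \ref{lemma quot}, we have $M(\cPic^\lambda)=\colim_nM(P_n)$. The Gysin triangles $M(P_n)\to M(P_{n+1})\to M(P_1)\{nw\}$ split, so the colimit is pure.
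\end{proof}

\subsection{Curves}

\begin{thm}\label{thm curves}
Let $X$ be a curve and $r>0$. In $\DM(k,\Lambda)$, we have isomorphisms of pure motives
\[M(\Coh_{0,d})\simeq\bigoplus_{d_0+d_1+\dots=d}\ \bigotimes_{i\geq0}M(\Sym^{d_i}X)\{id_i\},\qquad
M(\Coh_{r,d})\simeq M(\cPic^d)\otimes\bigotimes_{i=1}^\infty Z(X,\Lambda\{i\}).\]
\end{thm}
\begin{proof}
Let $Q_{n,d}$ be the smooth projective Quot scheme of length $d$ quotients of $\cO^{\oplus n}$. Families of torsion sheaves over an affine base are globally generated, so $M(\Coh_{0,d})=\colim_nM(Q_{n,d})$ as in Lemma \ref{lemma quot}. Following \cite{BGL}, stratify $Q_{n+1,d}$ by the colength $j$ of the subsheaf generated by the first $n$ sections. The $j$th stratum has codimension $nj$ and is a vector bundle over $Q_{n,d-j}\times\Sym^jX$. The Gysin triangles split by purity, so
\[M(Q_{n+1,d})\simeq\bigoplus_{j=0}^dM(Q_{n,d-j})\otimes M(\Sym^jX)\{nj\}.\]
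The transition map is the inclusion of the summand $j=0$, and the first formula follows.

For the second, we stratify the smooth stack $\cS$ by the length $e$ of the torsion subsheaf $T$, as in \cite{Heinloth,HPL}. The $e$th stratum is smooth of codimension $e$ and classifies extensions of $\det(T)^{-1}$ by $T$. By scaling, its motive is $M(\Coh_{0,e})$. The Gysin triangles exist integrally, since quasi-compact open substacks of $\cS$ are quotients of smooth quasi-projective schemes by general linear groups. They split by purity, so
\[M(\cS)\simeq\bigoplus_{e\geq0}M(\Coh_{0,e})\{e\}\simeq\bigotimes_{i\geq1}Z(X,\Lambda\{i\}).\]
We conclude by \eqref{eq split} and Lemma \ref{lemma pic}.
\end{proof}

\subsection{Surfaces}

Now let $X$ be a surface. Write $\cS_c$ and $\cK_c$ for the parts where $\deg c_2=c$. The Hilbert scheme $X^{[n]}$ is smooth and projective of dimension $2n$, and its universal ideal sheaf defines a map $X^{[n]}\to\cK_n$. The next lemma rests on a formula for the diagonal of the kind introduced in \cite{ES}. Over $\CC$ the formula is a case of \cite{GT}, and we adapt the affine bundle argument used there.

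\begin{lemma}\label{lemma diagonal}
The map $M(X^{[n]})\to M(\cK_n)$ is split injective.
\end{lemma}
\begin{proof}
Let $P\to X^{[n]}\times X^{[n]}$ be an affine bundle with affine total space. Let $\zeta,\zeta'\subset X\times P$ be the two universal subschemes, and let $\pi:X\times P\to P$ be the projection. The complex $R\mathcal{H}om_\pi(I_\zeta,\cO_{\zeta'})$ has rank $n$ and is represented by a map $E_0\to E_1$ of vector bundles. Its cokernel is $\mathcal{E}xt^2_\pi(\cO_\zeta,\cO_{\zeta'})$, which is a quotient of the rank $n$ bundle $E'=\mathcal{E}xt^2_\pi(\cO_\zeta,\cO)$. As $P$ is affine, this surjection lifts to a map $E'\to E_1$.

Then $E=\ker(E_0\oplus E'\to E_1)$ is a vector bundle of rank $2n$, of class $[R\pi_*\cO]-[R\mathcal{H}om_\pi(I_\zeta,I_{\zeta'})]$. The composite $I_\zeta\to\cO\to\cO_{\zeta'}$ is a section of $\ker(E_0\to E_1)\subset E$. Its zero scheme is the locus $\zeta=\zeta'$, which has codimension $2n$. By homotopy invariance of Chow groups,
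\[c_{2n}(-R\mathcal{H}om_\pi(I_\zeta,I_{\zeta'}))=[\Delta]\quad\text{in }\CH^{2n}(X^{[n]}\times X^{[n]}).\]

The K-theory prestack has the motive of $\ZZ\times B\GL$, so it carries Chern classes. Thus $(\xi,\zeta')\mapsto c_{2n}(-R\mathcal{H}om_\pi(\xi,I_{\zeta'}))$ defines a map $M(\cK_n)\otimes M(X^{[n]})\to\Lambda\{2n\}$. By Poincar\'e duality, this is a map $M(\cK_n)\to M(X^{[n]})$. The formula for the diagonal says that it is a retraction.
\end{proof}

\begin{lemma}\label{lemma factor}
Let $T$ be a non-empty affine scheme and $\xi\in\cK_c(T)$. For arbitrarily large $n$, the map $M(T)\to M(\cK_c)$ factors through a split injection $M(X^{[n]})\to M(\cK_c)$.
\end{lemma}
\begin{proof}
Every vector bundle on $X\times T$ is a quotient of some $\cO(-b')^{\oplus l}$. So we can write $\xi=[E]-l[\cO(-b')]$, with $E$ a vector bundle of rank $l+1\geq2$. Then $\det E\simeq\cO(-lb')$. Choose a finite dimensional space $V_0$ of sections generating some twist $E(b_0)$. For $q>\dim T$, put $b=b_0+q$ and
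\[V=\big(V_0\otimes H^0(X,\cO(q))\big)^{\oplus l}.\]
This space parametrises maps $\phi:\cO(-b)^{\oplus l}\to E$, whose values at any $q$ distinct points of a fibre $X_t$ can be prescribed freely.

Over $\bar k$, let $H$ be a union of $2q$ hyperplane sections of $X$, no three of which meet. Every curve in $X_{\bar k}$ meets $H$ in at least $q$ points. Dropping rank at a given point is a condition of codimension $2$ on $\phi$. So the maps $\phi$ which drop rank along a curve in some fibre lie in a subvariety of $V$ of codimension at least $2q-q-\dim T>0$. Let $V^\circ\subset V$ be a dense open subscheme over $k$ which avoids it.

Over $T\times V^\circ$, the Hilbert--Burch complex
\[0\to\cO(-b)^{\oplus l}\to E\to\cO(a),\qquad a=l(b-b'),\]
is exact on every fibre. So the image of its last map is $I_\zeta(a)$, for a finite flat family of subschemes $\zeta$. In $K_0(X\times T\times V^\circ)$, we get
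\[\xi=[I_\zeta(a)]+\kappa,\qquad\kappa=l[\cO(-b)]-l[\cO(-b')].\]
This equality also holds in $\pi_0\cK(T\times V^\circ)$, as $\cK$ is a direct factor of $K^1_X$. Since $\det\kappa\simeq\cO(-a)$, the map $\eta\mapsto\eta(a)+\kappa$ is an automorphism of $\cK$. It shifts $\deg c_2$ by a constant, so it restricts to an isomorphism $\cK_n\simeq\cK_c$. Here $n=\deg c_2(E_t(b))$ is the length of $\zeta$, and it tends to infinity with $q$.

Thus $T\times V^\circ\to\cK_c$ factors through $X^{[n]}\to\cK_n\simeq\cK_c$, which is split injective on motives by Lemma \ref{lemma diagonal}. Finally, $V^\circ$ has a zero-cycle of degree one, even if $k$ is finite. So $M(T\times V^\circ)\to M(T)$ has a section.
\end{proof}

\begin{thm}\label{thm surfaces}
Let $X$ be a surface and $r>0$. There are integers $n_1<n_2<\cdots$ and split injections $M(X^{[n_j]})\to M(X^{[n_{j+1}]})$ such that
\[M(\Coh_{r,\lambda,c})\simeq M(\cPic^\lambda)\otimes\colim_jM(X^{[n_j]})\]
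in $\DM(k,\Lambda)$. This motive is pure.
\end{thm}
\begin{proof}
By \eqref{eq split} and Lemma \ref{lemma quot}, we have $M(\cK_c)\simeq M(\cS_c)\simeq\colim_jM(Q_j)$ for a sequence of quasi-projective schemes $Q_j$. By Jouanolou's trick, each $Q_j$ is the base of an affine bundle with affine total space. So by Lemma \ref{lemma factor}, any map from a compact object to $M(\cK_c)$ factors through a split injection from $M(X^{[n]})$, with $n$ as large as we wish.

Inductively, choose split injections $\iota_j:M(X^{[n_j]})\to M(\cK_c)$ through which both $\iota_{j-1}$ and $M(Q_j)\to M(\cK_c)$ factor. The resulting transition maps are split injective, so their colimit is pure. The map $\colim_jM(X^{[n_j]})\to M(\cK_c)$ is bijective on morphisms from any compact object, and hence is an isomorphism. We conclude by \eqref{eq split} and Lemma \ref{lemma pic}.
\end{proof}

With rational coefficients, the factor $\Sym(\overline M(X))\otimes\bigotimes_iZ(X,\QQ\{i\})$ of Theorem \ref{thm rank} is the limit for $n\to\infty$ of the formula of de Cataldo and Migliorini \cite{dCM} for $M(X^{[n]})$, in agreement with Theorem \ref{thm surfaces}.

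\section{Failure of purity}

We now work in $\DM(\CC,\QQ)$. We use the covariant Hodge realisation of compact motives \cite{Huber}, which sends a homologically trivial cycle to its Abel--Jacobi class.

Let $C$ be a very general curve of genus $4$. Choose a base point, and write $M(C)=\QQ\oplus V\oplus\QQ\{1\}$. The realisation of $\Sym^jV$ is $(\bigwedge^jH)[j]$, where $H=H_1(C,\QQ)$. Let $u:M(C)\to V$ be the projection, viewed in the commutative ring $\Hom(M(C),\Sym V)$. Let
\[\gamma_j:\QQ\{1\}\to\Sym^jV\]
be the restriction of $u^j$ to the fundamental class. Then $\gamma_1=0$, and $\gamma_2$ realises to a non-zero multiple of the polarisation $\theta\in\bigwedge^2H$. Put $W_j=\bigwedge^jH/(\theta\wedge\bigwedge^{j-2}H)$. We need three facts about $C$.

\begin{enumerate}
\item[(a)] The Mumford--Tate group of $H$ is $\mathrm{GSp}_8$. So $\Jac(C)$ is simple, and $W_3$ and $W_4$ are irreducible Hodge structures. Moreover $W_4^{-4,0}\neq0$.
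\item[(b)] The Abel--Jacobi class of $\gamma_3$ has non-zero image in $\Ext^1(\QQ(1),W_3)$. Up to a non-zero factor, this is the primitive Abel--Jacobi class of the Ceresa cycle \cite{Ceresa,Harris}.
\item[(c)] The difference $\epsilon\in\Jac(C)(\CC)_\QQ=\Hom(\QQ,V)$ of the two trigonal pencils is non-zero.
\end{enumerate}

To see (c), recall that $C$ is a $(3,3)$-curve in $\PP^1\times\PP^1$ and that $\epsilon$ is the restriction of $\cO(1,-1)$. The universal $(3,3)$-curve is a projective bundle over $\PP^1\times\PP^1$, and the non-integral curves have codimension at least two in the linear system. So $\Pic(\PP^1\times\PP^1)$ injects into the Picard group of the generic curve.

Multiplication by $\gamma_2$ is a split injection $\Sym^2V\{1\}\to\Sym^4V$. Indeed, its composite with contraction by the intersection pairing is invertible on homology, and hence invertible \cite{Kimura}. Let $P$ be the cokernel, a Chow motive with realisation $W_4[4]$. Let $\delta:V\{1\}\to P$ be induced by multiplication by $\gamma_3$.

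\begin{lemma}\label{lemma delta}
We have $\delta\circ\epsilon\{1\}=0$, but the Hodge realisation of $\delta$ is non-zero.
\end{lemma}
\begin{proof}
Pencils give relations among the $\gamma_j$, as in \cite{CvG}. Let $g:C\to\PP^1$ have degree $3$. The traces $s_j=g_*(u^j)\in\Hom(M(\PP^1),\Sym V)$ become power sums of three elements on a Galois closure of $g$. Pullback to that curve is injective, so Newton's identity gives
\[s_1^4-6s_1^2s_2+3s_2^2+8s_1s_3-6s_4=0.\]
Under $M(\PP^1)=\QQ\oplus\QQ\{1\}$, we have $s_j=(a_j,\gamma_j)$, where $a_j$ is the value of $u^j$ on a fibre of $g$. The second components form a square-zero ideal. As $\gamma_1=0$, the second component of the identity is
\[8a_1\gamma_3=6\gamma_4+6(a_1^2-a_2)\gamma_2.\]
So the image of $a_1\gamma_3$ in $P$ is the same for both pencils. The two values of $a_1$ differ by $\epsilon$, which proves the first claim.

The realisation of $\delta$ lies in $\Ext^1(H(1),W_4)=\Ext^1(\QQ(1),H^\vee\otimes W_4)$. It is the image of the class in (b) under the map $W_3\to H^\vee\otimes W_4$ given by the wedge product. This map is non-zero, so it is split injective by (a) and semisimplicity.
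\end{proof}

\begin{thm}\label{thm impure}
Let $X=C^m$ with $m\geq4$. For every component $\Coh_\alpha$ of positive rank, the motive $M(\Coh_\alpha)\in\DM(\CC,\QQ)$ is not pure.
\end{thm}
\begin{proof}
Suppose that it is pure. By Theorem \ref{thm rank}, so is its summand $J^{m-1}(X)$. Then $\bCH^{m-1}(X)$ is pure by \cite[Lemma 4.2]{HPL}. This is the effective cover of $M(X)\{-1\}$. Since $P$ is a summand of $M(X)$, the effective cover $N$ of $P\{-1\}$ is a summand of a direct sum of motives of smooth projective varieties.

By the universal property of $N$, the map $\delta\{-1\}$ lifts to $V\to N$, and the lift kills $\epsilon$ by Lemma \ref{lemma delta}. As $V$ is compact, we obtain a smooth projective $Y$, possibly disconnected, and maps
\[w:V\to M(Y),\qquad v:M(Y)\{1\}\to P,\qquad\text{with }\delta=v\circ w\{1\}\text{ and }w\circ\epsilon=0.\]
The map $w$ induces a homomorphism $\Jac(C)\to\mathrm{Alb}(Y)$, up to isogeny, which kills a point of infinite order by (c). As $\Jac(C)$ is simple, this homomorphism is zero. So $w_*:H\to H_1(Y)$ is zero. The map $v_*:H_2(Y)(1)\to W_4$ is also zero by (a), since its source has no part of type $(-4,0)$.

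The realisation of $M(Y)$ is isomorphic to $\bigoplus_jH_j(Y)[j]$. So the realisation of $\delta$ is a sum of composites
\[H(1)[3]\to H_j(Y)(1)[j+2]\to W_4[4].\]
Mixed Hodge structures have cohomological dimension one, so only $j=1$ and $j=2$ can contribute. The first arrow vanishes for $j=1$ and the second vanishes for $j=2$. This contradicts Lemma \ref{lemma delta}.
\end{proof}

\end{document}
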